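\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{Short Proofs for Strategyproof Competitive Influence\\ with Two Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two competing advertisers report how many seeds they want in a social network,
and a platform places the seeds. Borodin, Braverman, Lucier and Oren
(arXiv:1202.2097) state that a polynomial-time strategyproof mechanism
$2$-approximates the social welfare. They derive this from a theorem about a
recursively built table of greedy orderings.

We show that the table theorem is false in the generality stated. We then
replace the recursion by a one-line formula. Under mechanism indifference, the
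formula gives every conclusion of the table theorem, with ratio $\frac{e}{e-1}$.
Without mechanism indifference it gives ratio $2$, provided the platform may
sometimes withhold the seeds. If every demand must be met, a different short
argument gives ratio $2/(1-e^{-2})<2.32$. We do not obtain ratio $2$ in the
general model with every demand met.
\end{abstract}

\section{Introduction}

A product can spread through a social network from a few well-chosen seeds, and
in standard models the expected spread is submodular in the seed set \cite{KKT}.
A platform that serves two rival advertisers can therefore place their seeds
greedily. Doing so creates an incentive problem. When one advertiser asks for
another seed, the platform may move the rival's seeds, and the move may cost the
first advertiser more than the new seed is worth.

Borodin, Braverman, Lucier and Oren \cite{BBLO} address this by randomizing the
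order in which the advertisers $A$ and $B$ take greedy turns. For demands
$(a,b)$, the order is drawn from a distribution $M[a,b]$, which gives the
players expected values $w^A(a,b)$ and $w^B(a,b)$. Their main theorem
\cite[Theorem~1]{BBLO}, which we call the \emph{table theorem}, asserts that one
can compute in polynomial time a table $M$ with
\begin{align}
w^A(a,b)&\ge w^A(a-1,b), & w^B(a,b)&\ge w^B(a,b-1), \label{eq:mono}\\
w^A(a,b)&\ge w^A(a-1,b+1), & w^B(a,b)&\ge w^B(a+1,b-1). \label{eq:cross}
\end{align}
Condition \eqref{eq:mono} gives strategyproofness, and the cross-monotonicity
condition \eqref{eq:cross} drives their induction. Every greedy order is a
$2$-approximation, so their mechanism follows from the table theorem.

\bigskip\noindent\textbf{Our Results:}
The table theorem cannot be proved at full strength: it fails on a coverage
instance with six elements (Section~\ref{sec:counter}). We prove three
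replacements.

\begin{center}
\begin{tabular}{llll}
 & Extra assumption & Demands met & Ratio\\ \hline
Theorem~\ref{thm:mei} & mechanism indifference & always &
  $\frac{e}{e-1}$, for every outcome\\[2pt]
Theorem~\ref{thm:general} & empty allocation has value $0$ &
  with probability $\ge\frac12$ & $2$, in expectation\\[2pt]
Theorem~\ref{thm:exact} & none & always &
  $\frac{2}{1-e^{-2}}$, in expectation
\end{tabular}
\end{center}

Mechanism indifference means that the welfare depends only on the union of the
seed sets. As noted in \cite{BBLO}, it holds in the models of
\cite{BKS,CNWZ,GK}. Under this assumption Theorem~\ref{thm:mei} gives both
\eqref{eq:mono} and \eqref{eq:cross}. The first two theorems come from one lemma
that writes down each table entry directly, as a lottery over two orderings. It
needs no induction over the table, no planar geometry and no pruning of supports.

These results fall short of the mechanism announced in \cite{BBLO}, which has
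ratio $2$ in the general model and meets every demand. Our counterexample
invalidates the proof given there, but it does not rule out such a mechanism. We
leave its existence open.

\bigskip\noindent\textbf{Related Work:}
The model is that of \cite{BBLO}. So are the ideas of randomizing over greedy
orders and of mixing an order that favours $A$ with one that favours $B$. Our
comments concern the arXiv version whose proof selects points from line
segments; that version reports an earlier error in the conference paper
\cite{WWW}. We have not been able to consult the text of the journal version
\cite{Journal}. As we recall it, its abstract states the ratio $\frac{e}{e-1}$
for two players. In Theorem~\ref{thm:mei} we therefore claim only the explicit
table and its proof, and not the guarantee.

The greedy bounds are due to Fisher, Nemhauser and Wolsey \cite{NWF,FNW}.
Scaling an allocation down to obtain truthfulness is a known device
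\cite{LS,DG,CGG}. Borodin et al.\ remark that, if demands need not be met,
serving only the more valuable player gives ratio $2$. That argument uses exact
solutions to the NP-hard one-player problem. With greedy solutions it gives
$\frac{2e}{e-1}\approx3.16$, whereas Theorem~\ref{thm:general} attains $2$ in
polynomial time. Serving every budget with a prefix of one list, as we do for
each player in Section~\ref{sec:exact}, is the subject of incremental
maximization; see \cite{Incr}.

\section{Preliminaries}

There is a ground set $U$ of $n$ elements. An allocation is a pair $(S,T)$ of
subsets of $U$, not necessarily disjoint. The players have values
$f_A(S,T),f_B(S,T)\ge0$, given by oracles, and the welfare is $f=f_A+f_B$. As in
\cite{BBLO}, we assume the following.
\begin{itemize}
\item The welfare $f$ is non-decreasing and submodular as a set function on
$U\times\{A,B\}$.
\item Each player's value is non-decreasing in that player's own set and
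non-increasing in the rival's set. The second property is called
\emph{adverse competition}.
\end{itemize}
\emph{Mechanism indifference} is the further condition that $f(S,T)$ depends
only on $S\cup T$.

The players report demands $a,b\ge0$ with $a+b\le n$. Let $\OPT(a,b)$ be the
largest welfare with $|S|=a$ and $|T|=b$; it is non-decreasing in $a$ and $b$. A
mechanism \emph{meets the demands} if its sets have exactly these sizes. A
player who receives more elements than its true budget has utility $-\infty$.
Our mechanisms all meet the demands with positive probability, so overbidding
never helps. To prove them strategyproof it therefore suffices to verify
\eqref{eq:mono} for the players' expected values.

An \emph{ordering} is a word $\sigma$ of length at most $n$ in the letters $A$
and $B$. The \emph{locally greedy algorithm} reads $\sigma$ from left to right.
At each letter it adds to the named player's set a new element that increases
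$f$ the most. Ties are broken by a fixed rule that depends only on the current
allocation. We write $f_A(\sigma)$, $f_B(\sigma)$ and $f(\sigma)$ for the
resulting values. Appending a letter only enlarges one player's set, so
\begin{equation}\label{eq:append}
f_A(\sigma B)\le f_A(\sigma)\le f_A(\sigma A),\qquad
f_B(\sigma A)\le f_B(\sigma)\le f_B(\sigma B).
\end{equation}

\begin{lemma}[\cite{FNW}]\label{lem:greedy}
If $\sigma$ has $a$ letters $A$ and $b$ letters $B$, then
$f(\sigma)\ge\OPT(a,b)/2$.
\end{lemma}
\begin{proof}
Let $g_A$ and $g_B$ be the largest welfare gains from giving one more element to
$A$ or to $B$ at the end of the run. By submodularity, each turn of $A$ gained
at least $g_A$ and each turn of $B$ at least $g_B$. Hence
$ag_A+bg_B\le f(\sigma)$. Adding an optimal allocation to the greedy one shows
that $\OPT(a,b)\le f(\sigma)+ag_A+bg_B\le2f(\sigma)$.
\end{proof}

\section{A Counterexample to the Table Theorem}\label{sec:counter}

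The proof in \cite{BBLO} uses the following claim. If segments $[p^i,q^i]$ in
the plane satisfy $p^i\le q^j$ coordinatewise for all $i<j$, then one can pick a
point on each segment so that the points are non-decreasing. To see that this
fails, let the first and third segments be the single point $(0,0)$, and let the
second run from $(-1,0)$ to $(0,1)$. The hypothesis holds, but the middle point
would have to be $(0,0)$, which is not on its segment. The table theorem itself
also fails.

\begin{proposition}\label{prop:counter}
There is an instance with $n=6$ and $f(\emptyset,\emptyset)=0$ in which no table
of distributions over orderings satisfies \eqref{eq:cross}, however ties are
broken.
\end{proposition}
\begin{proof}
The players compete for weighted customers. There is a \emph{prize} of weight
$100$, three \emph{decoys} of weight $2$ each, and three \emph{private}
customers of weights $200$, $3$ and $1$. There is also a $2\times4$ grid of
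customers, in which each row has weights $65,40,20,10$. Whom an element reaches
depends on who holds it, so we name the six elements separately for each player.
\begin{itemize}
\item For $A$: the element $z$ reaches the prize and the private customer of
weight $200$. The elements $r_1,r_2$ reach the two rows, and $c_1,c_2,c_3$ reach
the first three columns. The element $c_1$ also reaches all three decoys.
\item For $B$: the element $z'$ reaches the prize and the private customer of
weight $3$. The element $t$ reaches the prize and the private customer of weight
$1$. The elements $d_1,d_2,d_3$ reach one decoy each, and the sixth element
reaches nobody.
\end{itemize}
A customer reached by only one player goes to that player. A customer reached by
both goes to $A$, except that the prize goes to $B$ whenever $B$ holds $t$. A
player's value is the weight it wins. The welfare is a weighted coverage
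function, and a new element can only move customers to the player who receives
it. So the assumptions of the model hold.

In every ordering, the first turn of $A$ takes $z$ and the first turn of $B$
takes $z'$. Consider three pairs of demands.

\emph{Demands $(4,1)$.} After $z$, player $A$ takes $c_1,c_2,c_3$. These gain
$136,80,40$, while a row would gain $135,70,30$. Thus $w^A(4,1)=300+256=556$.

\emph{Demands $(1,4)$.} After $z'$, player $B$ takes $d_1,d_2,d_3$. These gain
$2$ each, while $t$ would add only $1$ to the welfare. The prize goes to $A$, so
$w^B(1,4)=9$.

\emph{Demands $(3,2)$.} Suppose the second turn of $B$ precedes the second turn
of $A$. Then $B$ takes some $d_j$, the gain of $c_1$ drops to $134$, and $A$
takes both rows. The values are $(570,5)$. Otherwise $A$ takes $c_1$ and $c_2$,
and $B$, finding the decoys covered, takes $t$. The values are $(416,104)$. In
both cases $f_A+2f_B\ge580$.

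If \eqref{eq:cross} held, we would have $w^A(3,2)\le w^A(4,1)$ and
$w^B(3,2)\le w^B(2,3)\le w^B(1,4)$. This gives the contradiction
\[
580\le w^A(3,2)+2w^B(3,2)\le556+2\cdot9=574.\qedhere
\]
\end{proof}

\section{Strategyproof Mechanisms for Two Players}\label{sec:main}

The idea is to start from the ordering $A^aB^b$, in which $A$ takes all of its
turns first. Under this rule $B$ has no reason to underbid, but $A$ may have
one. We therefore promise $A$ the best result that any bid $i\le a$ would have
brought it. Two orderings are enough to keep this promise exactly.

\subsection{Constructing the Table}

Call a real function $r$ on orderings a \emph{score} if
$r(\sigma B)\le r(\sigma)\le r(\sigma A)$ for every $\sigma$ of length less than
$n$. Given a score, define
\[
x(a,b)=\max_{0\le i\le a}r(A^iB^b).
\]

\begin{lemma}\label{lem:table}
The function $x$ is non-decreasing in $a$ and non-increasing in $b$. For each
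$(a,b)$ there is a distribution $M[a,b]$ on at most two orderings, each with $a$
letters $A$ and $b$ letters $B$, whose expected score is $x(a,b)$.
\end{lemma}
\begin{proof}
Raising $a$ adds a term to the maximum. Raising $b$ appends a $B$ to each word,
which cannot raise its score. If $i$ attains the maximum, then
\[
r(A^aB^b)\le x(a,b)=r(A^iB^b)\le r(A^iB^bA^{a-i}).
\]
So some mixture of $A^aB^b$ and $A^iB^bA^{a-i}$ has expected score $x(a,b)$.
\end{proof}

For the scores used below, computing $M[a,b]$ takes $a+2$ greedy runs and the
solution of one linear equation. No other entry of the table is needed.

\subsection{The Allocation Algorithm under Mechanism Indifference}

Use the score $r=f_A$, which is a score by \eqref{eq:append}. Break greedy ties
in favour of elements that neither player holds, and then by a fixed order on
$U$. The mechanism draws an ordering from $M[a,b]$ and returns its greedy
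allocation.

\begin{theorem}\label{thm:mei}
Under mechanism indifference, this table satisfies \eqref{eq:mono} and
\eqref{eq:cross}. The mechanism is strategyproof and runs in polynomial time.
Every outcome meets the demands with disjoint sets and has welfare at least
$(1-1/e)\OPT(a,b)$.
\end{theorem}
\begin{proof}
Write $f(S,T)=h(S\cup T)$, where $h$ is non-negative, non-decreasing and
submodular. An element that either player already holds has gain zero. Hence,
whoever moves, turn $j$ takes the $j$th element chosen by the ordinary greedy
algorithm for $h$. The two sets are therefore disjoint, and all orderings of
length $j$ have the same welfare $w(j)$, which is non-decreasing in $j$. By
\cite{NWF}, the first $j$ greedy elements for such a function have value at
least $(1-1/e)\max_{|X|\le j}h(X)$. Taking $j=a+b$ gives the welfare bound.

By Lemma~\ref{lem:table},
\[
w^A(a,b)=x(a,b),\qquad w^B(a,b)=w(a+b)-x(a,b).
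\]
Since $x$ is non-decreasing in $a$ and non-increasing in $b$, all four
inequalities follow.
\end{proof}

\subsection{The Allocation Algorithm in the General Model}

In general, different orderings have different welfare. We then apply
Lemma~\ref{lem:table} to $A$'s \emph{share} of the welfare and equalize the
welfare separately. Assume that $f(\emptyset,\emptyset)=0$, a normalization also
used in \cite[Sections~5 and~6]{BBLO}. Put
\[
r(\sigma)=\frac{f_A(\sigma)}{f_A(\sigma)+f_B(\sigma)}\in[0,1],
\qquad\text{with } r(\sigma)=0\text{ if }f(\sigma)=0.
\]
This is a score. If $f(\sigma)>0$, then both extensions of $\sigma$ have
positive welfare, and the two inequalities follow from \eqref{eq:append}. If
$f(\sigma)=0$, then $f_A(\sigma B)=0$, so
$r(\sigma B)=r(\sigma)=0\le r(\sigma A)$. On demands $(a,b)$, the mechanism
proceeds as follows.
\begin{enumerate}
\item Compute the table $M$ for this score.
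\item Let $W(a,b)$ be the least welfare of an ordering in the support of any
$M[a',b']$ with $a'\ge a$, $b'\ge b$ and $a'+b'\le n$.
\item Draw $\sigma$ from $M[a,b]$. Return its greedy allocation with probability
$W(a,b)/f(\sigma)$, read as $1$ if $f(\sigma)=0$. Otherwise return
$(\emptyset,\emptyset)$.
\end{enumerate}

\begin{theorem}\label{thm:general}
If $f(\emptyset,\emptyset)=0$, this mechanism is strategyproof, runs in time
polynomial in $n$, and has expected welfare at least $\OPT(a,b)/2$. It meets the
demands with probability at least $1/2$.
\end{theorem}
\begin{proof}
The table has $O(n^2)$ entries, which gives the running time. Raising $a$ or $b$
shrinks the set over which the minimum in step~2 is taken, so $W$ is
non-decreasing in both. By Lemma~\ref{lem:greedy} and the monotonicity of
$\OPT$, every $\sigma$ in the support of $M[a,b]$ satisfies
\[
\OPT(a,b)/2\le W(a,b)\le f(\sigma)\le\OPT(a,b).
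\]
So the probability in step~3 lies in $[1/2,1]$. Given $\sigma$, the players'
expected values are $r(\sigma)W(a,b)$ and $(1-r(\sigma))W(a,b)$. Averaging over
$\sigma$ gives
\[
w^A(a,b)=x(a,b)\,W(a,b),\qquad w^B(a,b)=\bigl(1-x(a,b)\bigr)\,W(a,b).
\]
All factors are non-negative. Those of $w^A$ are non-decreasing in $a$, and
those of $w^B$ are non-decreasing in $b$. This proves \eqref{eq:mono}. The
expected welfare is $W(a,b)$.
\end{proof}

Suppose $U$ contains $\max(a,b)$ elements that never affect either value, such
as isolated nodes of weight zero. Then the mechanism can hand these out instead
of the empty allocation, and it always meets the demands $(a,b)$. Arbitrary
padding is not safe, because an element that adds no welfare may still take
customers from the rival.

\section{Meeting Every Demand in the General Model}\label{sec:exact}

To meet every demand on every instance, we fix one list for each player before
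looking at the bids. The lists come from a single greedy run in which the two
players add welfare at the same expected rate.
\begin{enumerate}
\item Start with two empty lists, and repeat the following until each contains
all of $U$. Let $g_A$ and $g_B$ be the welfare gains of a greedy turn for $A$
and for $B$, given everything listed so far. If one list is full, the other
player moves. Otherwise $A$ moves with probability $g_B/(g_A+g_B)$, read as
$1/2$ if both gains vanish, and $B$ moves with the remaining probability. The
mover appends its greedy element to its list.
\item On demands $(a,b)$, give $A$ the first $a$ elements of its list and $B$
the first $b$ elements of its list.
\end{enumerate}

\begin{theorem}\label{thm:exact}
This mechanism runs in time polynomial in $n$, always meets the demands, and is
strategyproof for every outcome of its coins. Its expected welfare is at least
$\frac12(1-e^{-2})\OPT(a,b)$.
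\end{theorem}
\begin{proof}
There are $2n$ rounds. A larger bid enlarges the bidder's set and leaves the
rival's set unchanged, which gives strategyproofness. For the welfare bound we
may subtract the non-negative constant $f(\emptyset,\emptyset)$ from $f$, and so
assume that it is zero.

Let $\alpha_i$ be the expected total gain of the first $i$ turns of $A$, and
define $\beta_j$ likewise for $B$. Consider the total gain of $B$'s turns so
far, minus the total gain of $A$'s turns so far. While neither list is full, its
conditional expected change in a round is zero, by the choice of probabilities.
Once $B$'s list is full, it cannot increase. It is therefore a supermartingale
up to and including the $i$th turn of $A$, which is a bounded stopping time. By
optional stopping, the turns of $B$ before that time gain at most $\alpha_i$ in
expectation. So the expected welfare just before the $i$th turn of $A$ is at
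most $\alpha_{i-1}+\alpha_i$.

Let $a\ge1$ and $X=\OPT(a,0)$. At any moment, giving $A$ the $a$ elements that
attain $X$ would raise the welfare to at least $X$. By submodularity, a greedy
turn of $A$ from welfare $v$ gains at least $(X-v)/a$. Taking expectations,
\[
a(\alpha_i-\alpha_{i-1})\ge X-\alpha_{i-1}-\alpha_i,
\qquad\text{that is,}\qquad
X-2\alpha_i\le\frac{a-1}{a+1}\,(X-2\alpha_{i-1}).
\]
Since $\alpha_0=0$ and $\bigl(\frac{a-1}{a+1}\bigr)^a\le e^{-2}$, we obtain
$\alpha_a\ge\frac12(1-e^{-2})\OPT(a,0)$. This also holds for $a=0$. By symmetry,
$\beta_b\ge\frac12(1-e^{-2})\OPT(0,b)$.

Now insert the allocated elements in the order in which they were listed. By
submodularity, each gains at least as much as it did in the full run. The
expected welfare is thus at least $\alpha_a+\beta_b$. Submodularity also gives
$\OPT(a,b)\le\OPT(a,0)+\OPT(0,b)$, which completes the proof.
\end{proof}

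\section{Conclusions}

A running maximum and a lottery over two orderings are enough to divide welfare
monotonically between two competitors. The remaining difficulty is that
different orderings can produce different amounts of welfare. Mechanism
indifference removes this difficulty, and so does the option of withholding
seeds. With neither, our best ratio is $2/(1-e^{-2})$. Whether ratio $2$ is
attainable in that case remains open here. By Proposition~\ref{prop:counter}, a
proof cannot rest on a cross-monotone table of greedy orderings.

\end{document}
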